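# Gerasimov–Drell–Hearn sum rule and the axial field of a target

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the subtraction constant of the Gerasimov–Drell–Hearn sum rule that is generated by a charged fermion loop in the static fields of a heavy target. The result is a closed formula, valid to all orders in smooth vector, axial vector, scalar and pseudoscalar fields. It vanishes without an axial field and is in general nonzero from the third order on. The unsubtracted sum rule therefore fails in a renormalizable, anomaly free gauge theory with unbroken electromagnetic (EM) gauge symmetry. In the Standard Model, the electron loop in the field of a heavy nucleus gives such a constant at order $G_F(Z\alpha)^2$. An exact solution for a planar wall provides an independent check.

## I. Introduction

The Gerasimov–Drell–Hearn (GDH) sum rule [1] follows from the low energy theorem [2] and an unsubtracted dispersion relation. Recent measurements, supplemented by models for the unmeasured energies, agree with it for the proton, the neutron and the deuteron [3]. The absence of a subtraction has nevertheless not been derived from general principles [4]. Allowing for one, the sum rule for a spin 1/2 target of mass $M$ and anomalous moment $\kappa$ is

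$$
\mathcal I\equiv\int_0^\infty\frac{d\nu}{\nu}\,(\sigma_+-\sigma_-)=\frac{2\pi^2\alpha}{M^2}\left(\kappa^2+2M^2\rho_\infty\right). \tag{1}
$$

Here $\sigma_\pm$ are the cross sections for photon helicity $\pm1$ with the target spin along the beam, and $\rho_\infty$ is normalized as by Ying [5].

Three origins for a nonzero $\rho_\infty$ have been proposed:

1. A $J=1$ fixed pole [6], possibly related to gluon topology [7].
2. An anomalous commutator of EM charge densities [8].
3. A localized spontaneous breaking of the EM gauge symmetry [5].

The first and third leave the constant undetermined. For the second, Pantförder, Rollnik and Pfeil [9] found that in single $Z^0$ exchange the anomalous commutator is cancelled by the infinite momentum limit. Effective theories are known to violate the sum rule, but the perturbative tests in renormalizable theories have given $\rho_\infty=0$ [10]. The same holds for its parity violating analogue, which has been expected to be valid at every order [11]. We know of no published calculation of a nonzero $\rho_\infty$ in a renormalizable, anomaly free theory.

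Such a calculation is given here. The cancellation of Ref. [9] turns out to be special to single exchange. It fails when the axial boson is accompanied by two more gauge bosons. We use the eikonal picture of Cheng and Wu and of Bjorken, Kogut and Soper [12], with chiral couplings. Since a subtraction constant could hide in the terms which that picture neglects, these terms are bounded explicitly.

Section II collects the consequences of gauge invariance and analyticity. Section III derives $\rho_\infty$ and evaluates it in two theories. Section IV solves a planar problem without any high energy approximation. Section V contains discussions and a summary. The error estimates are in the appendix.

## II. Gauge invariance and the structure of the helicity dependent amplitude

Let $f_\pm(\nu)$ be the forward amplitudes for a photon moving along $z$, with ${\rm Im}f_\pm=\nu\sigma_\pm/4\pi$, and define

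$$
h(\nu)=\frac{f_+(\nu)-f_-(\nu)}{\nu}. \tag{2}
$$

Crossing makes $h$ even. The low energy theorem gives $h(0)=\alpha\kappa^2/M^2$, and Eq. (1) corresponds to $h(\infty)=-2\alpha\rho_\infty$.

In the notation of Ref. [5], $h$ is proportional to $A_1=MF_6+\nu F_8$ at $q^2=0$, and the Ward identity is $F_5=M\nu F_6+q^2F_7$. That work takes $q^2F_7=0$ for a real photon of finite energy, so that

$$
A_1(0,\nu)=F_5/\nu+\nu F_8 . \tag{3}
$$

It also assumes $F_5\sim\nu^{-1}$ and $\nu F_8\to0$. Equation (3) then tends to zero. The Goldstone pole proposed in $F_7$ yields a constant only if $\nu\to\infty$ is taken before $q^2\to0$, an order of limits already criticized by Pantförder [9]. A subtraction for real photons must come from the right hand side of Eq. (3). We therefore keep $q^2=0$ throughout.

Consider a heavy target that acts as a source of static fields. A Dirac fermion of mass $m>0$ and charge $e_fe$ has the Hamiltonian

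$$
H=\boldsymbol\alpha\cdot\mathbf p+\beta m+U,\qquad
U=V^0-\boldsymbol\alpha\cdot\mathbf V+\gamma_5(b^0-\boldsymbol\alpha\cdot\mathbf b)+\beta(S+i\gamma_5S_5). \tag{4}
$$

The fields are real and smooth, and they decrease, with their derivatives, faster than any power of $|\mathbf x|$. From now on $h$ denotes the contribution of one loop of this fermion, and $\sigma_\pm$ the corresponding pair production cross sections. All statements hold at each order $n$ in $U$. The orders $n\le2$ are regularized so as to preserve EM gauge invariance, and the higher ones are finite.

The loop has three general properties.

First, $h(0)=0$. If the insertions of $U$ are allowed to carry energy, the two photon momenta are independent, and the massive loop is analytic in them at the origin. The Ward identities make it vanish when either one is zero. Hence $f_\pm=O(\nu^2)$.

Second, $h$ vanishes identically for $n=1$. This term involves only $\int d^3x\,U$. Lorentz covariance allows one helicity odd structure, $\epsilon^{\mu\nu\rho\sigma}\epsilon^*_\mu\epsilon_\nu q_\rho\int d^3x\,b_\sigma$, whose coefficient is a constant at $q^2=0$. So $h$ is constant, and it is zero by the first property. This is the single exchange result of Ref. [9].

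Third, $h$ is analytic in the plane cut along the real axis for $|\nu|\ge2m$, and is bounded by powers of $|\nu|$ and $1/|{\rm Im}\,\nu|$. This is read off from the Feynman parameter representation. For $q^2=0$ its denominator is $m^2+\Delta-\nu\Lambda$, with $\Delta\geq0$ and $\Lambda$ real and independent of $\nu$.

It is therefore enough to find the limit of $h$ along the imaginary axis. For sufficiently large $N$ take the smooth cutoff

$$
C_\xi(\nu)=\prod_{j=1}^N\frac{1}{1+\nu^2/j^2\xi^2}=\sum_{j=1}^N\frac{c_j}{1+\nu^2/j^2\xi^2},\qquad \sum_jc_j=1 .
$$

Cauchy's theorem applied to $hC_\xi/\nu$ gives

$$
\int_0^\infty\frac{d\nu}{\nu}\,C_\xi(\nu)\,(\sigma_+-\sigma_-)=2\pi^2\Big[h(0)-\sum_jc_j\,h(ij\xi)\Big]. \tag{5}
$$

If $h(i\xi)\to-2\alpha\rho_\infty$, the left hand side tends to $4\pi^2\alpha\rho_\infty$. We take this limit as the definition of the loop's contribution to $\mathcal I$. By Abel's theorem it equals the ordinary integral whenever the latter converges. A nonzero limit thus excludes the unsubtracted sum rule in either case.

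## III. Large energy behavior and the modification of the GDH sum rule

Put $\boldsymbol\epsilon_\lambda=(1,i\lambda,0)/\sqrt2$ and $a_\lambda=\boldsymbol\alpha\cdot\boldsymbol\epsilon_\lambda$. Second order perturbation theory in the photon field, with the sum over the Dirac sea written as an integral over imaginary energy, gives

$$
f_\lambda(i\xi)=-\alpha e_f^2\int\frac{d\eta}{2\pi}\,{\rm Tr}\big[a_\lambda^\dagger R_{\eta'}\,a_\lambda R_\eta\big],\qquad
R_\eta=e^{\eta z}(H-i\eta)^{-1}e^{-\eta z}, \tag{6}
$$

where $\eta'=\eta+\xi$ and the term without $U$ is dropped. Resolvents of this kind were introduced by Faddeev [13]. We expand $R=R^0-R^0UR^0+\cdots$.

From here on $\mathbf p$ is the transverse momentum. Let

$$
B=\boldsymbol\alpha\cdot\mathbf p+\beta m,\qquad W=B^2=\mathbf p^2+m^2,\qquad \omega=\sqrt{\eta^2+W}.
$$

For a displacement $w$ along $z$, the free kernel is

$$
R^0_\eta(w,\mathbf p)=N\,e^{\eta w-\omega|w|},\qquad N=\frac{B+i\eta+i\omega\alpha_z\,{\rm sgn}\,w}{2\omega}. \tag{7}
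$$

We call a propagator *slow* if $\eta w>0$ and *fast* otherwise. For $|\eta|\gg\sqrt W$ a slow propagator has

$$
N\simeq iP\,{\rm sgn}\,\eta+\frac{B}{2|\eta|},\qquad \omega-|\eta|\simeq\frac{W}{2|\eta|},\qquad P=\frac{1+\alpha_z}{2}. \tag{8}
$$

The leading contribution to Eq. (6) comes from $\eta'=x\xi$, $\eta=-(1-x)\xi$ with $0<x<1$, and from loops in which every propagator is slow. The appendix shows that, at each order $n\ge2$, the steps below change $f_+-f_-$ by only $O(\xi^{1/2})$.

In such a loop the pair is created upstream of all insertions and annihilated downstream of them. Integrating over the creation point gives $2\xi x(1-x)/W$. Since $Pa_\lambda P=0$, the matrix at that point comes from the term $B/2|\eta|$ in Eq. (8). The product of the two factors is $i\Psi_\lambda$, where

$$
\Psi_\lambda=\frac{x\,a_\lambda B-(1-x)Ba_\lambda}{W}\,P
=\frac{(2x-1+\lambda\Sigma_z)\,\boldsymbol\epsilon_\lambda\cdot\mathbf p+m\,a_\lambda\beta}{W}\,P . \tag{9}
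$$

The annihilation point gives $i\Psi^\dagger_\lambda$.

Between these points only $PUP$ acts, and $\gamma_5=\Sigma_z$ on the range of $P$. The ordered integrals over the insertions exponentiate, with the phase $\chi=\chi_V+\Sigma_z\chi_A$, where

$$
\chi_V(\mathbf u)=\int dz\,(V^0-V^z),\qquad \chi_A(\mathbf u)=\int dz\,(b^0-b^z), \tag{10}
$$

and $\mathbf u$ is the transverse position. The $\eta'$ line gives $-ie^{-i\chi}$ and the $\eta$ line gives $ie^{i\chi}$. For the orders $n\ge2$ we obtain

$$
\frac{f_\lambda(i\xi)}{\xi}\to\frac{\alpha e_f^2}{2\pi}\int_0^1dx\;{\rm Tr}_\perp\big[\Psi_\lambda^\dagger e^{-i\chi}\Psi_\lambda e^{i\chi}\big]. \tag{11}
$$

The first term of Eq. (9) conserves $\Sigma_z$. The mass term takes $\Sigma_z=-\lambda$ to $\Sigma_z=\lambda$, and $(a_\lambda\beta)^\dagger a_\lambda\beta=1-\lambda\Sigma_z$. The Fourier transform of $1/W$ is $K_0(mr)/2\pi$. With $\chi_\pm=\chi_V\pm\chi_A$ and $r=|\mathbf u-\mathbf v|$, the trace is therefore

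$$
\frac{m^2}{8\pi^2}\int d^2u\,d^2v\,\Big\{4K_0^2(mr)\,e^{-i\chi_\lambda(\mathbf u)+i\chi_{-\lambda}(\mathbf v)}
+K_1^2(mr)\sum_{\lambda'=\pm}(2x-1+\lambda\lambda')^2e^{-i\chi_{\lambda'}(\mathbf u)+i\chi_{\lambda'}(\mathbf v)}\Big\}. \tag{12}
$$

For $\chi_A=0$ this is the known dipole formula [12].

The helicity odd part of the $K_1^2$ term is proportional to $2x-1$ and integrates to zero. That of the $K_0^2$ term survives. We symmetrize it in $\mathbf u\leftrightarrow\mathbf v$ and omit its first order, which is absent by Sec. II. The result is $h(i\xi)=-2\alpha\rho_\infty+O(\xi^{-1/2})$ at each order, with

$$
\boxed{\;\rho_\infty=\frac{e_f^2}{4\pi^2}\int d^2u\,d^2v\;D_m(r)\,\Big\{\cos\big[\chi_V(\mathbf u)-\chi_V(\mathbf v)\big]\sin\big[\chi_A(\mathbf u)+\chi_A(\mathbf v)\big]-\chi_A(\mathbf u)-\chi_A(\mathbf v)\Big\}\;} \tag{13}
$$

Here $D_m(r)=m^2K_0^2(mr)/\pi$ has unit integral over the plane. Different fermion species add. Equation (13) is the main result of this paper.

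Its origin is as follows. Through the fermion mass, a photon fluctuates into a pair whose two helicities both equal its own in sign. This pair has a net axial charge, so it acquires an energy independent phase that is odd in the photon helicity. The anomaly cancels the term linear in this phase, as it does in the first moment of the spin structure function of a real photon [14]. It does not cancel the higher terms. If $\chi_A=0$, then $\rho_\infty=0$ to all orders, whatever the other fields are.

**A renormalizable model.** Take the gauge group $U(1)_{\rm EM}\times U(1)_A$ and two Dirac fermions of unit electric charge and axial charges $+1$ and $-1$. All anomalies cancel. An electrically neutral Higgs field of axial charge 2 gives a mass $M_A$ to the axial boson and masses $m_1<m_2$ to the fermions. The EM symmetry is unbroken everywhere.

Let the target be made of heavy, electrically neutral constituents, with a Gaussian spin density along $z$ that couples to the axial boson. Its magnetic moment arises only from fermion loops. The $\kappa^2$ term thus needs two such loops, and the GDH sum rule predicts $\mathcal I=0$ at one loop.

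To lowest order in the source, the transverse Fourier transform of $\chi_A$ is $\tilde\chi_A(\mathbf k)\propto e^{-R^2\mathbf k^2}/(\mathbf k^2+M_A^2)$. We orient the spin so that it is positive. The cubic term of Eq. (13), summed over both fermions, gives

$$
\mathcal I=\alpha\int\frac{d^2k}{(2\pi)^2}\,\big[\tilde D_{m_2}-\tilde D_{m_1}\big]\,\widetilde{\chi_A^2}\;\tilde\chi_A,\qquad
\tilde D_m(\mathbf k)=\int_0^1\frac{m^2\,dx}{m^2+x(1-x)\mathbf k^2}. \tag{14}
$$

For $\mathbf k\neq0$, $\tilde D_m$ increases strictly with $m$. The factor $\widetilde{\chi_A^2}$ is a convolution of positive functions. Hence $\mathcal I>0$ for every $m_1<m_2$, and the sum rule fails at third order in the source.

**The Standard Model.** For an electron near a heavy nucleus, $Z^0$ exchange gives $b^\mu=G_F\langle J^\mu\rangle/\sqrt2$, where

$$
J^\mu=\sum_q\bar q\gamma^\mu\left(T_3-2e_q\sin^2\theta_W-T_3\gamma_5\right)q .
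$$

It follows that

$$
\int d^2u\,\chi_A=\frac{G_F}{2\sqrt2}\,(Q_W+G_A), \tag{15}
$$

where $Q_W$ is the weak charge and $G_A=\int d^3x\,\langle\sum_q2T_3\,\bar q\gamma^z\gamma_5q\rangle$ changes sign with the target spin.

The field $V$ is the Coulomb potential, which we take to be screened at distances much larger than $1/m_e$. Let the nuclear radius be $R\ll1/m_e$. For $\mathbf u$ inside the nucleus and $r\gg R$ within the screening radius,

$$
\chi_V(\mathbf v)-\chi_V(\mathbf u)=2Z\alpha\ln(r/R_{\mathbf u}),
$$

where $\ln R_{\mathbf u}$ is the average of $\ln|\mathbf u-\mathbf u'|$ over the nuclear charge. We use

$$
\int d^2r\,D_m(r)\,(mr)^{t}=2^{t}\,\frac{\Gamma(1+t/2)^4}{\Gamma(2+t)} .
$$

To first order in $G_F$ and all orders in $Z\alpha$, up to terms that vanish with $m_eR$ and with the screening, Eq. (13) becomes

$$
\rho_\infty=\frac{1}{2\pi^2}\int d^2u\,\chi_A(\mathbf u)\,{\rm Re}\left[\frac{\Gamma(1+iZ\alpha)^4}{\Gamma(2+2iZ\alpha)}\left(\frac{2}{m_eR_{\mathbf u}}\right)^{2iZ\alpha}-1\right]. \tag{16}
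$$

Its lowest order is

$$
\rho_\infty=-\frac{(Z\alpha)^2}{\pi^2}\int d^2u\,\chi_A(\mathbf u)\left[\Big(\ln\frac{2}{m_eR_{\mathbf u}}-\gamma_E-1\Big)^2+1\right]. \tag{17}
$$

To leading logarithmic accuracy this contributes

$$
-\sqrt2\,\alpha\,G_F\,(Z\alpha)^2\,(Q_W+G_A)\,\ln^2(m_eR)
$$

to $\mathcal I$. Loops of other particles do not depend on $m_e$ at this order and cannot cancel it identically.

The $G_A$ term modifies the GDH sum rule. The $Q_W$ term is present for an unpolarized nucleus, and it modifies the parity violating sum rule $\mathcal I=0$ of Ref. [11].

## IV. The propagation of a photon through an axial wall

Equation (13) can be checked in a case that is soluble at all energies. Take $U=\gamma_5\alpha_z\theta'(z)/2$, where $\theta$ goes from $-\Theta/2$ to $\Theta/2$ and $|\Theta|<\pi$. Then $\chi_A=\Theta/2$, and Eq. (13) predicts, per unit area,

$$
\mathcal I=\alpha e_f^2\,(\sin\Theta-\Theta). \tag{18}
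$$

The rotation $\psi\to e^{-i\gamma_5\theta/2}\psi$ moves the field into the phase of the mass. Its anomalous Jacobian shifts $h$ by a constant, which drops out of Eq. (5). For a thin wall the rotated Hamiltonian is $H'=X+Y$, with

$$
X=\boldsymbol\alpha\cdot\mathbf p+\beta\bar m,\qquad Y=\alpha_zp_z-i\beta\gamma_5\,\mu\,{\rm sgn}\,z,
$$

where $\bar m=m\cos(\Theta/2)$ and $\mu=m\sin(\Theta/2)$. Its square is

$$
H'^2=p_z^2+W-2\mu\tau\,\delta(z),\qquad \tau=-\beta\Sigma_z .
$$

Therefore $(H'-i\eta)^{-1}=(H'+i\eta)g$, where on the eigenspaces $\tau=\pm1$

$$
g_\tau(z,z')=\frac1{2\omega}\Big[e^{-\omega|z-z'|}+\frac{\tau\mu}{\omega-\tau\mu}\,e^{-\omega(|z|+|z'|)}\Big]. \tag{19}
$$

The matrices $X$ and $a_\lambda$ commute with $\tau$, while $Y$ anticommutes with it. Terms of Eq. (6) with one $Y$ are therefore traceless. The term with two is helicity even, as conjugation by $\alpha_x$ shows. In the remaining term we use

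$$
a_\lambda^\dagger(X+i\eta')a_\lambda=(1-\lambda\Sigma_z)(i\eta'-\beta\bar m).
$$

The helicity odd part of its trace on each eigenspace is $2i\lambda\tau\bar m\xi$. Per unit area this gives

$$
h(i\xi)=-\frac{\alpha e_f^2}{2\pi^3}F(\xi),\qquad
F=\bar m\int d\eta\,d^2p\sum_\tau\tau\int dz\,dz'\,e^{\xi(z-z')}\,g'_\tau\,g_\tau , \tag{20}
$$

where primes on $g$ and $\omega$ refer to $\eta'$.

Put $\Omega=\omega+\omega'$, $s=\Omega^2-\xi^2$ and $y=(\omega-\omega')/\xi$. Then $W=s(1-y^2)/4$ and $d\eta\,d^2p/(4\omega\omega')=\pi\,ds\,dy/8\Omega$. The required integrals are

$$
\int dz\,dz'\,e^{\xi(z-z')-\omega'|z-z'|-\omega(|z|+|z'|)}=\frac{2(\Omega^2+\xi^2)}{s^2}+\frac{2\Omega}{\omega s},
$$

$$
\int dz\,dz'\,e^{\xi(z-z')-\Omega(|z|+|z'|)}=\frac{4\Omega^2}{s^2}.
$$

Summing over $\tau$ and using the symmetry $y\to-y$, we find

$$
F=\pi\bar m\mu\int_{W\ge m^2}ds\,dy\left\{\frac{1}{\omega^2-\mu^2}\Big[\frac{\omega(\Omega^2+\xi^2)}{\Omega s^2}+\frac1s\Big]+\frac{\mu^2\Omega^2}{s^2(\omega^2-\mu^2)(\omega'^2-\mu^2)}\right\}. \tag{21}
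$$

At $\xi=0$ one has $s=4\omega^2$, and the expression in braces is $-\frac18\partial_\omega[\omega(\omega^2-\mu^2)]^{-1}$. An integration by parts, with $k=\sqrt{\omega^2-m^2}$, gives

$$
F(0)=2\pi\bar m\mu\int_0^\infty\frac{dk}{\sqrt{k^2+m^2}\,(k^2+\bar m^2)}=\pi\Theta . \tag{22}
$$

For all $\xi$ we have $\omega\ge\Omega W/s$, $\;\omega,\omega'\ge\sqrt W$ and $\omega^2-\mu^2\ge\omega^2\cos^2(\Theta/2)$. Every term in braces is therefore bounded by a constant times $1/(Ws)$. This bound is integrable, since $ds\,dy/(Ws)=dW\,dy/W^2$. We may thus let $\xi\to\infty$ under the integral, where only the first term survives:

$$
F(\infty)=\pi\bar m\mu\int_{-1}^1dy\int_{4m^2/(1-y^2)}^\infty\frac{4\,ds}{(1+y)s^2}=\pi\sin\Theta . \tag{23}
$$

Equations (5), (20), (22) and (23) reproduce Eq. (18), including its sign and normalization.

The wall in the mass phase rotates the plane of polarization by an angle of magnitude $\alpha e_f^2\Theta/2\pi$ at low energy, which is the familiar anomaly result [15]. At high energy $\Theta$ is replaced by $\sin\Theta$. The GDH integral measures the difference between the two.

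## V. Discussions

We have replaced the undetermined constant of the modified GDH sum rule by an explicit functional of the target's fields, Eq. (13). In the examples the underlying theory is local, Lorentz invariant, renormalizable and anomaly free, and the EM Ward identity holds exactly. These requirements therefore do not exclude a subtraction, and a subtraction does not signal a superconducting region in the target. The gauge symmetry that is broken here is an axial one. The asymptotic behavior assumed in Ref. [5] for the right hand side of Eq. (3) does not hold in these examples.

The calculation covers one fermion loop in smooth static fields. It does not include recoil, excitation of the target or further loops. It is a statement at fixed loop order, the same setting as the tests of Refs. [9–11]. Higher loops can bring logarithms of the energy, and their sum might move the singularity away from $J=1$. We have also established the value of $\mathcal I$ only with the smooth cutoff of Eq. (5), and have not proved that the integral converges without it.

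There is no conflict with experiment. The scale of Eq. (16) is $G_F/(2\sqrt2\,\pi^2)\approx2\times10^{-8}\,{\rm fm}^2$ per unit of $G_A$. This is six orders of magnitude below the values estimated in Ref. [5] from the data of that time. Whether the strong interaction alone produces a subtraction for the nucleon is not decided by this work.

## Appendix: Error estimates for the large energy limit

We set $m=1$ and fix $n\ge2$. A term of Eq. (6) is a closed loop with two photon vertices, $n$ insertions $\hat U(z_j,\mathbf k_j)$ and $n+2$ kernels (7). The hat denotes the transverse Fourier transform, and $\sum_j\mathbf k_j=0$.

Let $\mathbf p$ be the momentum at the incoming photon vertex. The value of $W$ on any other propagator differs from $\mathbf p^2+1$ by at most a factor polynomial in the $\mathbf k_j$. Since $\hat U$ decreases faster than any power of $z_j$ and $\mathbf k_j$, such factors are harmless and are absorbed in the signs $\lesssim$, $\gtrsim$ and the constant $c$. The matrices $N$ are uniformly bounded. Write $T(\eta,\mathbf p)$ for the trace integrated over all $z$ coordinates, and put

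$$
\zeta=\min(|\eta|,|\eta'|),\qquad \omega_0=\sqrt{\zeta^2+W}.
$$

Let $w$ be the displacement between the photon vertices. The two lines joining them have total lengths $L,L'\ge|w|$ along $z$. If $\omega$ and $\omega'$ are the smallest values on these lines, the total exponent of the loop is at most

$$
-(\omega+\omega'-\xi)|w|-\omega(L-|w|)-\omega'(L'-|w|). \tag{A1}
$$

We write $\ell=L+L'$.

**Hard region.** Suppose that $\eta\eta'>0$ or $\zeta\le\sqrt W$. Then $\omega+\omega'-\xi\gtrsim\omega_0$, and (A1) is at most $-c\,\omega_0\ell$. Each of the $n+1$ relative coordinates gives a factor $1/\omega_0$, so $|T|\lesssim\omega_0^{-n-1}$. For $n\ge3$ the integral over $\eta$ and $\mathbf p$ is $O(1)$.

For $n=2$ the part with $\omega_0<4\xi$ is $O(\ln\xi)$. In the rest, $T$ can be replaced by its value at $\xi=0$, with an error $O(\xi\omega_0^{-4})$ whose integral is $O(1)$. That value is helicity even by cyclicity of the trace, up to a shift of $\mathbf p$ that changes it by $O(\omega_0^{-4})$.

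**Soft region.** In the remaining region $\eta<0<\eta'$ and $\zeta>\sqrt W$. Put

$$
\vartheta=\sqrt W/\zeta<1,\qquad \delta=W/\zeta .
$$

Now (A1) is at most $-c\,\delta\ell$. Also, every propagator has a nonpositive exponent, and a fast one has an exponent at most $-\zeta|w_i|$. Taking the geometric mean of the two bounds, we may use both at once.

A photon vertex between two slow propagators carries a factor $\vartheta$, by Eq. (8). If one slow propagator joins the two photon vertices, the identity

$$
N\alpha_zN=iN\,{\rm sgn}\,w
$$

splits it between them, so each still carries this factor. The same identity gives the zeroth order terms of $\mp ie^{\mp i\chi}$ in Sec. III.

In a loop with only slow propagators, the position of each photon vertex gives $1/\delta$, and the separation of two insertions gives $\min(1,1/\delta)$. Thus

$$
|T|\lesssim T_*\equiv\vartheta^2\delta^{-2}\min(1,1/\delta)=W^{-1}\min(1,\zeta/W). \tag{A2}
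$$

A loop with a fast propagator is $\lesssim\vartheta T_*$. There are three cases.

1. A fast propagator joins a photon vertex to an insertion. That vertex gives $1/\zeta=\vartheta^2/\delta$ instead of $\vartheta/\delta$, and the other vertex gives at most $\vartheta/\delta$.
2. Both photon vertices have slow propagators only. A fast one then joins two insertions, and their separation gives $1/\zeta\le\vartheta\min(1,1/\delta)$.
3. The only fast propagator attached to the photon vertices joins them to each other. Together they give $1/(\zeta\delta)=\vartheta^2/\delta^2$. This propagator points in the slow direction of the other line, so the loop can close only if that line has a fast propagator between two insertions. The gain is then as in case 2.

In the loops with only slow propagators, using the leading forms (8) also makes an error $\lesssim\vartheta T_*$. For the exponents this follows because $\delta\ell\,e^{-c\delta\ell}$ is bounded by a constant times $e^{-c\delta\ell/2}$. All these errors together are

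$$
\int d\eta\int d^2p\;\vartheta T_*\lesssim\int d\eta\,\zeta^{-1/2}\lesssim\xi^{1/2}. \tag{A3}
$$

**The eikonal limit.** Let $\hat\phi_j=P\hat U(z_j,\mathbf k_j)P$, and let $A$ be the set of insertions on the $\eta'$ line. After integration over the photon vertices, what is left of $T$ is

$$
-\int_{z_1<\dots<z_n}\!\!d^nz\sum_A{\rm tr}\Big[\Psi_\lambda^\dagger(\mathbf p_A)\prod_{j\in A}(-i\hat\phi_j)\;\Psi_\lambda(\mathbf p)\prod_{j\notin A}(i\hat\phi_j)\Big]e^{-E_A}, \tag{A4}
$$

where

$$
\mathbf p_A=\mathbf p+\sum_{j\in A}\mathbf k_j,\qquad
E_A=\int_{z_1}^{z_n}dz\Big[\frac{W'(z)}{2\eta'}+\frac{W(z)}{2|\eta|}\Big],
$$

and $W'(z)$, $W(z)$ are the values of $W$ on the two lines.

Suppose we drop the mass term in $\Psi_\lambda$, and set $\mathbf k_j=0$ in $\Psi_\lambda$ and $E_A$. Then $\Psi_\lambda$ commutes with every $\hat\phi_j$ and $E_A$ is independent of $A$. The sum over $A$ becomes proportional to $\prod_j(-i\hat\phi_j+i\hat\phi_j)=0$. These replacements change each trace by $O(W^{-3/2})$, and each $E_A$ by a relative amount $O(W^{-1/2})$.

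It follows that (A4) is $O(W^{-3/2})$, with or without the factor $e^{-E_A}$, and that omitting this factor makes an error $\lesssim W^{-3/2}\min(1,W/\zeta)$. The integral of this error over $\mathbf p$ is $\lesssim\zeta^{-1/2}$, so it contributes $O(\xi^{1/2})$.

Finally, extending the integral to $W>\zeta^2$ adds $O(\ln\xi)$. What remains, with $d\eta=\xi\,dx$, is the order $n$ term of Eq. (11). The total error in $f_+-f_-$ is $O(\xi^{1/2})$, as used in Sec. III.
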